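# A short proof of the generalized Blakers–Massey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized Blakers–Massey theorem of Anel, Biedermann, Finster and Joyal, for an arbitrary modality in an arbitrary ∞-topos. The proof builds one auxiliary span, factors one map of spans, and applies descent once. It needs neither the covers and local classes of the original proof nor the infinite tower of Wärn's proof.

## 1. Introduction

We work in an ∞-category $\mathcal E$, so all limits, colimits and commutative diagrams are meant in the homotopy-coherent sense. A *modality* is an orthogonal factorization system $(\mathcal L,\mathcal R)$ whose left class is stable under base change. The *gap map* of a square

$$
\begin{array}{ccc}
Z & \xrightarrow{\ g\ } & Y\\
{\scriptstyle f}\downarrow & & \downarrow{\scriptstyle k}\\
X & \xrightarrow{\ h\ } & W
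\end{array}
\tag{1}
$$

is the induced map $Z\to X\times_W Y$. The square is *$\mathcal L$-cartesian* if its gap map lies in $\mathcal L$.

Put
$$A=Z\times_X Z,\qquad B=Z\times_Y Z,$$
and regard both as objects over $Z$ through the first projection $p_1$. The diagonals $\Delta f\colon Z\to A$ and $\Delta g\colon Z\to B$ are maps over $Z$. Their pushout product in $\mathcal E_{/Z}$ is the fibrewise inclusion of the wedge into the product,
$$\delta=\Delta f\mathbin{\square_Z}\Delta g\colon\ B\sqcup_Z A\longrightarrow B\times_Z A .$$

**Theorem** ([ABFJ, Theorem 4.1.1]). *Let $(\mathcal L,\mathcal R)$ be a modality in an ∞-topos $\mathcal E$, and let (1) be a pushout square. If $\Delta f\mathbin{\square_Z}\Delta g\in\mathcal L$, then the gap map $Z\to X\times_W Y$ lies in $\mathcal L$.*

The theorem implies the classical Blakers–Massey connectivity theorem and its refinement by Chachólski, Scherer and Werndli [CSW]; see [ABFJ, §4.3].

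### Previous proofs

We know of two approaches to the theorem in this generality.

The first is that of Anel, Biedermann, Finster and Joyal [ABFJ]. It grew out of the type-theoretic proof of the classical theorem by Hou (Favonia), Finster, Licata and Lumsdaine [HFLL] and its translation by Rezk [Re]. Rasekh [Ra] later carried it over to elementary ∞-topoi. One shows that $\mathcal L$ and $\mathcal R$ are local classes and deduces a descent theorem for $\mathcal L$-cartesian squares. One then reduces to the case where $f$ is a cover (an effective epimorphism), applies the descent theorem to a cube built on $B\sqcup_Z A$, and descends the conclusion along $f$.

The second is due to Wärn [W]. His *zigzag construction* is an infinite sequence of spans whose colimit computes $X\times_W Y$. He describes every step of the sequence as a cobase change of an iterated fibrewise join, and obtains the theorem from this description.

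### What is new

The contribution of this paper is a simpler proof, which rests on two observations.

1. **Descent for $\mathcal L$-cartesian squares needs no locality.** The proof in [ABFJ] uses locality to show that a certain glued map lies in $\mathcal R$. It is enough to show that this map lies in $\mathcal L$, and that follows at once by cancellation.
2. **The zigzag construction can be stopped at its second stage.** That stage is already $\mathcal L$-cartesian over the given span, and its pushout is $X$. Descent for $\mathcal L$-cartesian squares then gives the conclusion for the square (1) itself, with no reduction to covers and no passage to a limit.

The following ingredients are borrowed, and all are proved here in full. The statement of the Lemma below, and the idea of pulling back and factoring in its proof, come from [ABFJ, §3.7]; see [CPS] for a precursor in spaces. The auxiliary span of Step 1 and the pushout square of Step 2 are low-degree instances of the constructions in [W, §3].

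## 2. Standard facts

A *span* $S$ is a diagram $S_1\leftarrow S_0\to S_2$, and $|S|$ denotes its pushout. A map of spans $T\to S$ consists of two squares. We call it *cartesian*, or *$\mathcal L$-cartesian*, if both squares are. At each vertex $i$ it induces a *comparison square*

$$
\begin{array}{ccc}
T_i & \longrightarrow & S_i\\
\downarrow & & \downarrow\\
|T| & \longrightarrow & |S|.
\end{array}
$$

We use two properties of an ∞-topos. They are part of the definition adopted in [ABFJ]; see also [Lu, §6.1.3]. For spaces they are Mather's cube theorems [M].

* **(U) Universality.** Base change preserves pushouts.
* **(D) Descent.** The comparison squares of a cartesian map of spans are cartesian.

We also use the following formal properties of a modality.

* **(F1)** Both $\mathcal L$ and $\mathcal R$ are closed under composition and base change, and $\mathcal L\cap\mathcal R$ is the class of isomorphisms.
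* **(F2)** If $a$ and $ba$ lie in $\mathcal L$, so does $b$. If $b$ and $ba$ lie in $\mathcal R$, so does $a$.
* **(F3)** The class $\mathcal L$ is closed under cobase change. If a map of spans is levelwise in $\mathcal L$, then the induced map of pushouts lies in $\mathcal L$.
* **(F4)** Every map of spans factors as a map levelwise in $\mathcal L$ followed by a map levelwise in $\mathcal R$.

Stability of $\mathcal L$ under base change is the definition of a modality. The other statements hold in every factorization system [Lu, §5.2.8]. For (F4), factor the three components and obtain the two legs of the middle span by orthogonality.

## 3. The proof

**Lemma.** *The comparison squares of an $\mathcal L$-cartesian map of spans $T\to S$ are $\mathcal L$-cartesian.*

*Proof.* Let $P$ be the span with $P_i=|T|\times_{|S|}S_i$. We must show that $T\to P$ is levelwise in $\mathcal L$. The map $P\to S$ is cartesian by construction, and $|T|\to|P|$ is invertible by (U). Use (F4) to factor $T\to P$ as
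$$T\xrightarrow{\ l\ }M\xrightarrow{\ r\ }P .$$

For each leg $e\colon S_0\to S_i$ of $S$, the gap maps over $e$ form a commutative diagram

$$
\begin{array}{ccccc}
T_0 & \xrightarrow{\ l_0\ } & M_0 & \xrightarrow{\ r_0\ } & P_0\\
\downarrow & & \downarrow{\scriptstyle\mu} & & \downarrow{\scriptstyle\simeq}\\
e^*T_i & \xrightarrow{\,e^*l_i\,} & e^*M_i & \xrightarrow{\,e^*r_i\,} & e^*P_i .
\end{array}
$$

By (F1) and the hypothesis, the three sides of the left square other than $\mu$ lie in $\mathcal L$, and the three sides of the right square other than $\mu$ lie in $\mathcal R$. By (F2), $\mu$ lies in $\mathcal L\cap\mathcal R$, so it is invertible. Thus $M\to S$ is cartesian, and by pasting of pullbacks so is $r\colon M\to P$.

Now $|l|\in\mathcal L$ by (F3), and $|r|\circ|l|$ is invertible. Hence $|r|\in\mathcal L$ by (F2). By (D), each $r_i$ is a base change of $|r|$, so it lies in $\mathcal L$. Therefore $r_i\,l_i\in\mathcal L$. ∎

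*Proof of the Theorem.*

**Step 1. The square (1) is a comparison square.** Let $V=X\sqcup_Z B$ be the pushout of $f$ and $\Delta g$. The tautological map of spans $(1_X,1_Z,g)$ from the top row to the bottom row below factors through the middle row:

$$
\begin{array}{ccccc}
X & \xleftarrow{\ f\ } & Z & \xrightarrow{\ 1\ } & Z\\
\downarrow & & \downarrow{\scriptstyle\Delta g} & & \downarrow{\scriptstyle 1}\\
V & \xleftarrow{\ j\ } & B & \xrightarrow{\ p_2\ } & Z\\
\downarrow & & \downarrow{\scriptstyle p_1} & & \downarrow{\scriptstyle g}\\
X & \xleftarrow{\ f\ } & Z & \xrightarrow{\ g\ } & Y.
\end{array}
\tag{2}
$$

The right half comes from the universal property of the pullback $B$, which is the lower right square. The left half then comes from the universal property of the pushout $V$, which is the upper left square.

Call the middle row $T$ and the bottom row $S$. The map from the top row to $T$ is the identity at the right vertex. It also induces an isomorphism on pushouts, since
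$$V\sqcup_B Z=(X\sqcup_Z B)\sqcup_B Z=X\sqcup_Z Z=X .$$
So $T\to S$ has the same comparison square at the right vertex as the tautological map $(1_X,1_Z,g)$. That square is (1), with its given homotopy $hf\simeq kg$.

By the Lemma, it suffices to show that the two lower squares of (2) are $\mathcal L$-cartesian. The right one is cartesian. The left one has gap map
$$\lambda=(j,p_1)\colon B\longrightarrow V\times_X Z .$$

**Step 2. The map $\lambda$ is a cobase change of $\delta$.** Consider the diagram

$$
\begin{array}{ccccc}
Z & \xrightarrow{\ \Delta f\ } & A & \xrightarrow{\ p_2\ } & Z\\
{\scriptstyle\Delta g}\downarrow & & \downarrow{\scriptstyle\Delta g\times 1} & & \downarrow\\
B & \xrightarrow{(1,p_1)} & B\times_X Z & \xrightarrow{\ j\times 1\ } & V\times_X Z .
\end{array}
\tag{3}
$$

The right square is obtained by applying $-\times_X Z$ to the upper left square of (2). It is a pushout by (U).

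The left square is the naturality square, at $\Delta g$, of the graph map $(1,u)\colon U\to U\times_X Z$ of an object $u\colon U\to Z$ of $\mathcal E_{/Z}$. The natural isomorphism $U\times_X Z\simeq U\times_Z A$ turns this graph map into $U\times_Z\Delta f$. So the left square is the one that defines the pushout product $\delta$.

The top composite of (3) is the identity, and the bottom composite is $\lambda$. Pushing $\Delta g$ out along the two top maps in turn therefore refines (3) to

$$
\begin{array}{ccccc}
Z & \xrightarrow{\ \Delta f\ } & A & \xrightarrow{\ p_2\ } & Z\\
{\scriptstyle\Delta g}\downarrow & & \downarrow & & \downarrow{\scriptstyle\Delta g}\\
B & \longrightarrow & B\sqcup_Z A & \longrightarrow & B\\
 & & \downarrow{\scriptstyle\delta} & & \downarrow{\scriptstyle\lambda}\\
 & & B\times_X Z & \longrightarrow & V\times_X Z ,
\end{array}
$$

in which the two upper squares are pushouts and the middle row composes to the identity. The tall rectangle on the right is the right square of (3), which is a pushout. By pasting, the bottom square is a pushout.

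Since $\delta\in\mathcal L$, property (F3) gives $\lambda\in\mathcal L$. By Step 1, the theorem follows. ∎

## 4. Comparison with the earlier proofs

**With [ABFJ].** Beyond the standard facts of Section 2, the original proof passes through eleven auxiliary statements. The table shows what becomes of each.

| In [ABFJ] | Here |
|---|---|
| Locality of $\mathcal L$ and $\mathcal R$ (Proposition 3.6.5) and gluing in local classes (Lemma 3.7.5) | Not needed |
| Pushouts of monomorphisms (Proposition 2.2.6), reduction to a cover (Lemma 4.2.2), and cancellation along a cover (Lemma 3.7.4) | Not needed |
| Descent for $\mathcal L$-cartesian squares (Proposition 3.7.2, Lemmas 3.7.3 and 3.7.6) | The Lemma |
| The faces of the cube and the identification of their gap maps (Lemmas 4.2.1, 4.2.3 and 4.2.4) | Steps 1 and 2 |

The reduction to covers disappears because of the choice of span. The auxiliary span of [ABFJ] has pushout $Z$, so descent controls only $Z\times_X Z\to Z\times_W Y$, a base change of the gap map. Our span has pushout $X$, so descent controls the gap map itself. In addition, diagrams (2) and (3) arise from universal properties and naturality, so there is no cube whose commutativity must be checked in coordinates.

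**With [W].** Steps 1 and 2 use only the beginning of the zigzag construction. The Lemma replaces the rest of that route: the infinite sequence of spans, the convergence theorem and its lemma on sequential colimits, the inductive description of every stage by fibrewise joins, and the estimates on those joins. Wärn's construction gives much more information, namely a full filtration of $X\times_W Y$, but the Blakers–Massey theorem does not require it.

**Generality.** The proof uses nothing about $\mathcal E$ except (U) and (D). It therefore establishes the Theorem for every modality in every ∞-category with pullbacks and pushouts satisfying these two conditions. Presentability, infinite colimits, dependent products, object classifiers and image factorizations play no role.

## References

[ABFJ] M. Anel, G. Biedermann, E. Finster and A. Joyal, *A generalized Blakers–Massey theorem*, J. Topol. 13 (2020), 1521–1553. arXiv:1703.09050.

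[CPS] W. Chachólski, W. Pitsch and J. Scherer, *Homotopy pull-back squares up to localization*. arXiv:math/0501250.

[CSW] W. Chachólski, J. Scherer and K. Werndli, *Homotopy excision and cellularity*, Ann. Inst. Fourier 66 (2016). arXiv:1408.3252.

[HFLL] K.-B. Hou (Favonia), E. Finster, D. R. Licata and P. LeFanu Lumsdaine, *A mechanization of the Blakers–Massey connectivity theorem in homotopy type theory*, LICS 2016. arXiv:1605.03227.

[Lu] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

[M] M. Mather, *Pull-backs in homotopy theory*, Canad. J. Math. 28 (1976), 225–263.

[Ra] N. Rasekh, *An elementary approach to truncations*. arXiv:1812.10527.

[Re] C. Rezk, *Proof of the Blakers–Massey theorem*, unpublished note. https://rezk.web.illinois.edu/freudenthal-and-blakers-massey.pdf

[W] D. Wärn, *Path spaces of pushouts*. arXiv:2402.12339.
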